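# Künneth formulas for current Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute $H_2(L\otimes A)$ for every Lie algebra $L$ and every commutative associative algebra $A$, with or without unit, over every field. The answer is an explicit finite sum of tensor products of invariants of $L$ and invariants of $A$. For unital $A$ in characteristic zero, we show that a formula of this shape also exists for $H_3$, and that none exists for $H_n$ with $n\ge 8$.

## 1. Introduction

Let $K$ be a field of characteristic $p\ge0$, let $L$ be a Lie algebra, and let $A$ be a commutative associative algebra over $K$. The current algebra $L\otimes A$ has bracket $[x\otimes a,y\otimes b]=[x,y]\otimes ab$. A *finite Künneth formula* in degree $n$ is a finite list of assignments of vector spaces $L\mapsto \Phi_i(L)$ and $A\mapsto \Psi_i(A)$ such that
$$H_n(L\otimes A)\cong\bigoplus_i \Phi_i(L)\otimes \Psi_i(A)$$
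for all $L$ and $A$ under consideration.

### Known results

Following Haddi [H], Zusmanovich [Z1, Theorem 0.1] stated such a formula for $n=2$, unital $A$ and $p\ne2$. Under the same hypotheses, Neeb and Wagemann [NW] described all 2-cocycles. They discovered *coupled* cocycles, whose components on $\Lambda^2L\otimes S^2A$ and $S^2L\otimes\Lambda^2A$ are not separately cocycles. Cornulier [Co, Appendix A] noticed that the two results conflict, and showed by an example that the formula in [Z1] is incorrect in general. The theorem of [NW] is the best general result I know. Beyond it, the situation was as follows.

* **No unit.** For $p\ne2,3$, with one factor finite-dimensional, [Z3, Theorem 1] asserts that every 2-cocycle is a sum of cocycles $\varphi\otimes\alpha$ with one factor symmetric and the other skew. This would exclude coupled cocycles, so it cannot hold in general.
* **Characteristic 2.** Grishkov and Zusmanovich [GZ, §2] treat the three-dimensional simple algebra with unital $A$. They remark that the general case needs "new notions and techniques".
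* **Higher degrees.** There are results for special $L$, such as Cathelineau's on $H_3$ for split simple $L$ [Ca]. Discussing cohomology with coefficients, Zusmanovich [Z2, §3] suggested that a general formula "hardly exists".

### New results

**Theorem 1** (§3) is an explicit finite Künneth formula for $H_2(L\otimes A)$ with **no hypothesis on $K$, $L$ or $A$**. It removes both hypotheses of [Z1] and [NW].

**Theorem 2** (§5) gives, for unital $A$, one natural description valid in all characteristics, in terms of Kähler differentials. Its case $p\neq2$ recovers [NW]. Its case $p=2$ is new.

**Theorem 3** (§6) concerns unital $A$ and $p=0$. A finite Künneth formula exists for $n=3$, and does not exist for any $n\ge8$. I leave the degrees $4\le n\le7$ open.

As in [Z1], the direct sum formulas are isomorphisms of vector spaces and involve choices.

### Notation

For a vector space $X$, let $\tau$ be the flip of $X\otimes X$. Put
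$$\sigma=1+\tau,\qquad \Gamma X=\ker(1-\tau)=\langle x\otimes x\rangle,\qquad \Delta X=\operatorname{im}(1-\tau).$$
Thus $\Lambda^2X=X^{\otimes2}/\Gamma X$ and $S^2X=X^{\otimes2}/\Delta X$.

Write $L'=[L,L]$, $L_{ab}=L/L'$ and $T=L\otimes L$. Let $\beta:T\to L'$ be the bracket, and let $Z_2(L)=\ker(\Lambda^2L\to L)$. We identify $(L\otimes X)^{\otimes 2}$ with $T\otimes X^{\otimes2}$. Expanding the square of a sum of pure tensors gives
$$\Gamma(L\otimes X)=\Gamma L\otimes\Gamma X+\langle \tau t\otimes y+t\otimes\tau y: t\in T,\ y\in X^{\otimes 2}\rangle .\tag{1}$$
For $p\ne2$ this equals $\Gamma L\otimes\Gamma X+\Delta L\otimes\Delta X$. For every $p$ there is an exact sequence
$$0\to\Gamma L\otimes\Lambda^2X\to\Lambda^2(L\otimes X)\to\Lambda^2L\otimes S^2X\to0.\tag{2}$$
To see this, use an ordered basis of $L$ to write the middle term as $\bigoplus_i\Lambda^2X\oplus\bigoplus_{i<j}X^{\otimes2}$.

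For a Lie algebra $\mathfrak g$, put $E(\mathfrak g)=\Lambda^2\mathfrak g/\partial\Lambda^3\mathfrak g$. Then $H_2(\mathfrak g)$ is the kernel of the bracket $E(\mathfrak g)\to\mathfrak g$.

## 2. Two subspaces and a flag

A *frame* $\mathbf M$ is a vector space $M$ with two subspaces $F,G$ and a flag $0=M_0\subset M_1\subset\dots\subset M_r=M$. A *coframe* $\mathbf T$ consists of subspaces $\mathcal F,\mathcal G$ and $T_1\supset\dots\supset T_r$ of $T$. Inclusions need not be strict. Define
$$\mathbf T\boxtimes\mathbf M=(T\otimes M)\Big/\Big(\mathcal F\otimes F+\mathcal G\otimes G+\sum_jT_j\otimes M_j\Big).$$
This construction commutes with direct sums of frames.

A vector has *level* $j$ if it lies in $M_j\setminus M_{j-1}$. The following frames are called *blocks*.

* For $S\subset\{F,G\}$, the block $\ell_j^S$ is a line of level $j$. It lies in exactly those of $F,G$ that are listed in $S$.
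* For $1\le i<j\le r$, the block $\Pi_{ij}$ is a plane with basis $f,g$, where $F=Kf$ and $G=Kg$. The vector $f+g$ has level $i$, and $f,g$ have level $j$.

In any frame, let $F_j$ and $G_j$ be the images of $F\cap M_j$ and $G\cap M_j$ in $M_j/M_{j-1}$. For $0\le i<j$, let $X_{ij}$ be the image there of $M_j\cap F\cap(G+M_i)$. Then
$$X_{0j}\subset X_{1j}\subset\dots\subset X_{j-1,j}=F_j\cap G_j.$$
The middle column of the next table defines the *multiplicity spaces* $m_b$. The last column follows directly from the definition of $\boxtimes$.

| $b$ | $m_b(\mathbf M)$ | $\mathbf T\boxtimes b$ |
|---|---|---|
| $\ell_j^{\varnothing}$ | $M_j/(M_{j-1}+M_j\cap(F+G))$ | $T/T_j$ |
| $\ell_j^{F}$ | $F_j/(F_j\cap G_j)$ | $T/(T_j+\mathcal F)$ |
| $\ell_j^{G}$ | $G_j/(F_j\cap G_j)$ | $T/(T_j+\mathcal G)$ |
| $\ell_j^{FG}$ | $X_{0j}$ | $T/(T_j+\mathcal F+\mathcal G)$ |
| $\Pi_{ij}$ | $X_{ij}/X_{i-1,j}$ | $\dfrac{T/(T_j+\mathcal F)\oplus T/(T_j+\mathcal G)}{\{(t,t):t\in T_i\}}$ |

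The next lemma is a form of the classical classification of representations of quivers of type $D$. We include a proof valid in infinite dimension.

**Lemma 1.** Every frame $\mathbf M$ is isomorphic to $\bigoplus_b b\otimes m_b(\mathbf M)$.

*Proof.* Choose a basis of each multiplicity space and lift it as follows:

* for $\ell_j^\varnothing$, to vectors $n\in M_j$;
* for $\ell_j^F$ and $\ell_j^G$, to *single* vectors $f\in F\cap M_j$ and $g\in G\cap M_j$ respectively;
* for $\ell_j^{FG}$, to vectors $e\in F\cap G\cap M_j$;
* for $\Pi_{ij}$, to vectors $f\in F\cap M_j$, each *paired* with some $g\in G\cap M_j$ such that $f+g\in M_i$.

The $e$'s and $f$'s with index $j$ project to a basis of $F_j$. Hence all the $e$'s and $f$'s form a basis of $F$. Likewise the $e$'s and $g$'s form a basis of $G$, and the $e$'s form a basis of $F\cap G$. So the $e$'s, $f$'s and $g$'s form a basis of $F+G$, and the $n$'s complete it to a basis of $M$.

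In each pair belonging to $\Pi_{ij}$, replace $g$ by $h=f+g$ and give $h$ the index $i$. It suffices to show that the basis vectors of index $i$ are independent in $M_i/M_{i-1}$. Indeed, each $M_i$ is then spanned by the basis vectors of index at most $i$.

The $n$'s of index $i$ are independent modulo the image of $M_i\cap(F+G)$, and this image contains the other vectors of index $i$. The $e$'s, $f$'s and single $g$'s of index $i$ give a basis of $F_i+G_i$. It remains to exclude a nontrivial relation among the $h$'s of index $i$ of the form
$$\sum c_\alpha(f_\alpha+g_\alpha)\equiv f'+g'\pmod{M_{i-1}},\qquad f'\in F\cap M_i,\quad g'\in G\cap M_i.$$
Let $j>i$ be the largest index of an $f_\alpha$ with $c_\alpha\ne0$. Then $\sum c_\alpha f_\alpha-f'$ lies in $M_j\cap F\cap(G+M_{i-1})$. This contradicts the independence of the chosen basis of $X_{ij}/X_{i-1,j}$. ∎

## 3. The general formula for $H_2$

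Let $A$ be arbitrary, and let $A^k$ be the span of the products of $k$ elements. Put
$$V=A/A^2,\quad N=A^2\otimes A,\quad Y=A^2\otimes A^2,\quad \Gamma_A=\Gamma(A^2),\quad\Delta_A=\Delta(A^2).$$
Define subspaces of $N$ and $T$ by
$$
\begin{aligned}
P&=\langle ab\otimes c+bc\otimes a+ca\otimes b\rangle,& Q&=\langle ab\otimes c-bc\otimes a\rangle,\\
\mathcal P&=\langle [x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y\rangle,& \mathcal Q&=\langle[x,y]\otimes z-[y,z]\otimes x\rangle .
\end{aligned}
$$

For $p=2$, also put $Y_1=\{y\in Y:\sigma y\in P\}$.

For $p=3$, define $R\subset P\oplus N$ and $\mathcal R\subset\mathcal P\oplus(L'\otimes L)$ by
$$
\begin{aligned}
R&=\langle(ab\otimes c+bc\otimes a+ca\otimes b,\ ab\otimes c)\rangle,\\
\mathcal R&=\langle([x,y]\otimes z+[y,z]\otimes x+[z,x]\otimes y,\ [x,y]\otimes z)\rangle,
\end{aligned}
$$
and put
$$
\begin{aligned}
P_0&=\{u:(u,0)\in R\},& P_1&=\{u:(u,n)\in R\text{ for some }n\in\Gamma_A\},\\
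\mathcal U_0&=\{\nu:(0,\nu)\in\mathcal R\},&\mathcal U_1&=\{\nu:(\pi,\nu)\in\mathcal R\text{ for some }\pi\in\Gamma L\}.
\end{aligned}
$$

The following table attaches a frame $\mathbf M(A)$ to $A$ and a coframe $\mathbf T(L)$ to $L$. For $p=2$, subspaces of $N$ stand for their images in $N/\Delta_A$. The inclusions that are not obvious are checked in §4.

| | $p\ne2,3$ | $p=2$ | $p=3$ |
|---|---|---|---|
| $M$ | $N$ | $N/\Delta_A$ | $N$ |
| $F,\ G$ | $P,\ \Gamma_A$ | $P,\ Q$ | $\Gamma_A,\ \Delta_A$ |
| $M_1\subset\cdots$ | $\Delta_A\subset Q\subset N$ | $\Gamma_A\subset Y_1\subset Y\subset N$ | $P_0\subset P_1\subset P\subset Q\subset N$ |
| $\mathcal F,\ \mathcal G$ | $\mathcal P,\ \Gamma L$ | $\mathcal P,\ \mathcal Q$ | $\Gamma L,\ \Delta L$ |
| $T_1\supset\cdots$ | $\Delta L+\mathcal Q\supset\mathcal Q\supset0$ | $\Gamma L\supset\sigma(L'\otimes L)\supset\sigma\mathcal Q\supset0$ | $L'\otimes L\supset\mathcal U_1\supset\mathcal U_0\supset\mathcal Q\supset\mathcal P$ |

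In each case $Q$ is one of the subspaces of the frame. Let $Q_b$ be the subspace in the same position in a block $b$. Define
$$m_b(A)=m_b(\mathbf M(A)),\qquad H_b(L)=\text{the image of }\ \ker\beta\otimes b+T\otimes Q_b\ \text{ in }\ \mathbf T(L)\boxtimes b .$$
These are functors of $A$ alone and of $L$ alone, respectively. Finally, using multiplication in $A$, put
$$\kappa(A)=\ker(S^2V\to A^2/A^3)\oplus\ker(N/Q\to A^3).$$

**Theorem 1.** For every field $K$, every Lie algebra $L$ and every commutative associative algebra $A$,
$$H_2(L\otimes A)\cong(\Gamma L\otimes\Lambda^2V)\oplus(Z_2(L)\otimes S^2V)\oplus(L'\otimes\kappa(A))\oplus\bigoplus_bH_b(L)\otimes m_b(A).$$

For $p\ne2,3$ we have $\Gamma_A\cap\Delta_A=0$ and $P+Q=N$. So only the three planes and the following eight lines can occur.

| $b$ | $\ell_1^\varnothing$ | $\ell_1^F$ | $\ell_2^\varnothing$ | $\ell_2^F$ | $\ell_2^G$ | $\ell_2^{FG}$ | $\ell_3^F$ | $\ell_3^{FG}$ |
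|---|---|---|---|---|---|---|---|---|
| $H_b(L)$ | $(S^2L)_L$ | $S^2L_{ab}$ | $T/\mathcal Q$ | $L_{ab}\otimes L$ | $T/(\mathcal Q+\Gamma L)$ | $\Lambda^2L_{ab}$ | $\ker\beta/\mathcal P$ | $H_2(L)$ |

For example, if $A=tK[t]$, the components of $\mathbf M(A)$ of degrees 3 and 4 are $\ell_3^F$ and $\Pi_{23}$. Neither block occurs for unital $A$, since then $N=\Gamma_A\oplus\Delta_A$.

## 4. Proof of Theorem 1

### 4.1. The key inclusion

The relations defining $H_2$ involve the four subspaces $P,Q,\Gamma_A,\Delta_A$. Arbitrary systems of four subspaces have infinitely many indecomposable types. Associativity gives an inclusion that reduces the problem to Lemma 1.

**Lemma 2.** $\Delta_A\subset Q$.

*Proof.* Modulo $Q$, the expression $ab\otimes c$ is symmetric in $a,b,c$. Apply this to the triples $(a,b,cd)$, $(ac,d,b)$ and $(ab,c,d)$ in turn:
$$ab\otimes cd\equiv acd\otimes b\equiv abc\otimes d\equiv cd\otimes ab.\qquad∎$$

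### 4.2. Reduction to a quotient of $T\otimes N$

Put $\mathfrak g=L\otimes A$ and $\mathfrak i=L\otimes A^2$. The kernel of $\Lambda^2\mathfrak g\to\Lambda^2(L\otimes V)$ is $(\mathfrak i\otimes\mathfrak g)/\Gamma\mathfrak i$, and it contains all boundaries. Hence there is an exact sequence
$$0\to E^\circ\to E(\mathfrak g)\to\Lambda^2(L\otimes V)\to0,\qquad E^\circ=(T\otimes N)/\mathcal S,\qquad \mathcal S=\Gamma\mathfrak i+\mathcal J.\tag{3}$$
Here $\mathcal J$ is spanned by the sums $\sum_{\rm cyc}([x,y]\otimes z)\otimes(ab\otimes c)$, in which $(x,y,z)$ and $(a,b,c)$ are rotated simultaneously.

The surjection
$$\epsilon=\beta\otimes\mathrm{pr}:T\otimes N\to L'\otimes N/Q$$
kills $\mathcal J$ by the Jacobi identity. It kills $\Gamma\mathfrak i$ by (1) and Lemma 2. So it descends to $E^\circ$.

The bracket maps (3) to the exact sequence
$$0\to L'\otimes A^3\to L'\otimes A^2\to L'\otimes A^2/A^3\to0.$$
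On the outer terms it is given by the composites of surjections
$$E^\circ\xrightarrow{\ \epsilon\ }L'\otimes N/Q\to L'\otimes A^3,$$
$$\Lambda^2(L\otimes V)\to\Lambda^2L\otimes S^2V\to L'\otimes S^2V\to L'\otimes A^2/A^3 .$$
By the snake lemma and (2), $H_2(\mathfrak g)$ is isomorphic to the direct sum of $\ker(\epsilon|_{E^\circ})$ and the first three summands in Theorem 1. It therefore suffices to prove the following.

**Proposition.** There is an isomorphism $E^\circ\cong\mathbf T(L)\boxtimes\mathbf M(A)$ commuting with the maps to $L'\otimes N/Q$ induced by $\epsilon$.

Indeed, Lemma 1 splits $\mathbf T(L)\boxtimes\mathbf M(A)\to L'\otimes N/Q$ into a direct sum of maps $\mathbf T(L)\boxtimes b\to L'\otimes b/Q_b$. Their kernels are the spaces $H_b(L)$.

### 4.3. The boundaries

Let $W\subset N^3$ be the span of the triples $(bc\otimes a,\ ca\otimes b,\ ab\otimes c)$. Let $\mathcal W\subset T^3$ be the span of the triples $([y,z]\otimes x,\ [z,x]\otimes y,\ [x,y]\otimes z)$. Both spaces are stable under permutations of the three coordinates.

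Write $\Sigma w=w_1+w_2+w_3$ and $v\cdot w=\sum_i v_i\otimes w_i$. Then
$$\mathcal J=\langle v\cdot w:v\in\mathcal W,\ w\in W\rangle,\qquad P=\Sigma W,\qquad Q=\{w_1-w_2:w\in W\},$$
and $\mathcal P,\mathcal Q$ are obtained from $\mathcal W$ in the same way.

By stability under permutations, $(u,u,u)\in W$ for $u\in P$, and $(q,-q,0)\in W$ for $q\in Q$. Hence $\mathcal P\otimes P+\mathcal Q\otimes Q\subset\mathcal J$ in every characteristic. These two symmetrizations also appear in [Z3]. Conversely,
$$3\,v\cdot w=\Sigma v\otimes\Sigma w+\sum_{i<j}(v_i-v_j)\otimes(w_i-w_j),$$
and $3w_1=\Sigma w+(w_1-w_2)+(w_1-w_3)$. Therefore
$$\mathcal J=\mathcal P\otimes P+\mathcal Q\otimes Q,\qquad P+Q=N,\qquad\mathcal P+\mathcal Q=L'\otimes L\qquad(p\ne3).\tag{4}$$

### 4.4. Proof of the Proposition

**Case $p\ne2,3$.** By (1) and (4),
$$\mathcal S=\mathcal P\otimes P+\Gamma L\otimes\Gamma_A+\Delta L\otimes\Delta_A+\mathcal Q\otimes Q.$$
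By Lemma 2, this is the space of relations defining $\mathbf T(L)\boxtimes\mathbf M(A)$.

**Case $p=2$.** Now $\Delta_A=\sigma Y$ lies in each of $Q,\Gamma_A,Y_1,Y$. Choose a complement $N^0$ to $\Delta_A$ in $N$ that contains a complement to $P\cap\Delta_A$ in $P$. Write $X^0=X\cap N^0$. Each of $X=P,Q,\Gamma_A,Y_1,Y$ then equals $(X\cap\Delta_A)\oplus X^0$. So we may identify $\mathbf M(A)$ with $N^0$ and its subspaces $X^0$.

Choose a linear section $s:\Delta_A\to Y^0$ of the surjection $\sigma:Y^0\to\Delta_A$. Then
$$Y^0=\Gamma_A^0\oplus s(\Delta_A),\qquad Y_1^0=\Gamma_A^0\oplus s(P\cap\Delta_A).\tag{5}$$
Define a retraction $\rho:T\otimes N\to T\otimes N^0$ by $\rho(t\otimes\delta)=\sigma t\otimes s(\delta)$ for $\delta\in\Delta_A$. Since $\beta\sigma=0$ and $\Delta_A\subset Q$, we have $\epsilon\rho=\epsilon$.

In characteristic 2,
$$\tau t\otimes y+t\otimes\tau y=\sigma t\otimes y+t\otimes\sigma y.$$
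For $y\in\Gamma_A$, these elements lie in $\Gamma L\otimes\Gamma_A$. For $y\in s(\Delta_A)$, they span $\ker\rho$. So (1) gives $\Gamma\mathfrak i=\Gamma L\otimes\Gamma_A+\ker\rho$, and hence $E^\circ\cong(T\otimes N^0)/\rho(\mathcal S)$. By (4) and $\sigma(\Gamma L)=0$,
$$\rho(\mathcal S)=\mathcal P\otimes P^0+\mathcal Q\otimes Q^0+\Gamma L\otimes\Gamma_A^0+\sigma\mathcal P\otimes s(P\cap\Delta_A)+\sigma\mathcal Q\otimes s(\Delta_A).$$
We have $\sigma\mathcal P+\sigma\mathcal Q=\sigma(L'\otimes L)\subset\Gamma L$. By (5), the last two terms may therefore be replaced by $\sigma(L'\otimes L)\otimes Y_1^0+\sigma\mathcal Q\otimes Y^0$. These are the required relations.

**Case $p=3$.** Here $\Sigma w=(w_1-w_3)+(w_2-w_3)$. So $P\subset Q$, and likewise $\mathcal P\subset\mathcal Q$. Moreover,
$$v\cdot w=\Sigma v\otimes w_3+\sum_{i=1,2}v_i\otimes(w_i-w_3)\equiv\Sigma v\otimes w_3+v_3\otimes\Sigma w\pmod{\mathcal Q\otimes Q}.$$
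Since $R=\{(\Sigma w,w_3):w\in W\}$ and $\mathcal R=\{(\Sigma v,v_3):v\in\mathcal W\}$, we obtain
$$\mathcal J=\mathcal Q\otimes Q+\langle\pi\otimes n+\nu\otimes u:(\pi,\nu)\in\mathcal R,\ (u,n)\in R\rangle.\tag{6}$$

Put $U=\{n:(0,n)\in R\}$. The triples $(-q,0,q)$ show that $Q\subset U$. Likewise $\mathcal Q\subset\mathcal U_0$. The space $R$ projects onto both $P$ and $N$, so it induces an isomorphism $P/P_0\cong N/U$. This isomorphism carries $P_1/P_0$ onto $(\Gamma_A+U)/U$.

Choose pairs $(u_\alpha,n_\alpha)\in R$ of two kinds. For the first kind, the $u_\alpha$ give a basis of $P_1/P_0$, and $n_\alpha\in\Gamma_A$. For the second kind, the $u_\alpha$ give a basis of $P/P_1$. Then $R$ is spanned by these pairs and $P_0\oplus U$, and
$$N=U\oplus\bigoplus_\alpha Kn_\alpha,\qquad\Gamma_A=(\Gamma_A\cap U)\oplus\bigoplus_{\text{first kind}}Kn_\alpha.$$

By (1) and (6), $\mathcal S$ is the sum of
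$$\mathcal S_0=\mathcal Q\otimes Q+\mathcal P\otimes U+(L'\otimes L)\otimes P_0+\Gamma L\otimes(\Gamma_A\cap U)+\Delta L\otimes\Delta_A$$
and the spaces
$$\mathcal S_\alpha=\{\pi\otimes n_\alpha+\nu\otimes u_\alpha:(\pi,\nu)\in\mathcal R_\alpha\}.$$
Here $\mathcal R_\alpha=\mathcal R+(\Gamma L\oplus0)$ for the first kind, and $\mathcal R_\alpha=\mathcal R$ for the second. Lemma 2 gives $\mathcal S_0\subset T\otimes U$.

Choose linear maps $\lambda_\alpha:T\to T$ such that $(\pi,\lambda_\alpha\pi)\in\mathcal R_\alpha$ for every $\pi$ in the first projection of $\mathcal R_\alpha$. Let $\theta$ be the automorphism of $T\otimes N$ that fixes $T\otimes U$ pointwise and satisfies
$$\theta(t\otimes n_\alpha)=t\otimes n_\alpha-\lambda_\alpha t\otimes u_\alpha.$$
Since $u_\alpha\in Q$, we have $\epsilon\theta=\epsilon$. Also $\theta$ fixes $\mathcal S_0$, and
$$\theta\mathcal S_\alpha=\begin{cases}(\mathcal P+\Gamma L)\otimes n_\alpha+\mathcal U_1\otimes u_\alpha&\text{for the first kind},\\ \mathcal P\otimes n_\alpha+\mathcal U_0\otimes u_\alpha&\text{for the second kind}.\end{cases}$$
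Adding these spaces gives
$$\theta\mathcal S=\Gamma L\otimes\Gamma_A+\Delta L\otimes\Delta_A+(L'\otimes L)\otimes P_0+\mathcal U_1\otimes P_1+\mathcal U_0\otimes P+\mathcal Q\otimes Q+\mathcal P\otimes N.$$
These are the required relations. This proves the Proposition and Theorem 1. ∎

## 5. Unital algebras in every characteristic

Let $A$ be unital, with Kähler differentials $d:A\to\Omega$. Put $Z=\ker d$ and $C=\Omega/dA=HC_1(A)$. Following [Z1], let
$$H_2^{ess}(\mathfrak g)=\ker(H_2(\mathfrak g)\to\Lambda^2\mathfrak g_{ab}).$$
Inside $T'=L'\otimes L+L\otimes L'$, consider
$$I=\langle[x,y]\otimes z-x\otimes[y,z]\rangle,\qquad J=\langle j(x,y,z)\rangle,$$
where $j(x,y,z)=[x,y]\otimes z+[z,x]\otimes y-x\otimes[y,z]$. Put
$$B=T'/I,\qquad H=(T'\cap\ker\beta)/J.$$
For perfect $L$, these are $(S^2L)_L$ and the second Leibniz homology of $L$.

We need two observations. First, the class of $[x,y]\otimes z\equiv x\otimes[y,z]$ in $B$ is alternating in $x,y,z$, and hence cyclically invariant. These classes span $B$, and it follows that $\tau t\equiv t \pmod I$ for all $t\in T'$.

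Second, put $\gamma=\sum_{\rm cyc}[x,y]\otimes z$. Then $j(x,y,z)=\gamma-\sigma([y,z]\otimes x)$, so
$$\sigma([x,y]\otimes z)\equiv\gamma\equiv\sigma(x\otimes[y,z])\pmod J.\tag{7}$$
Thus $\sigma$ induces a map $B\to H$. Write $\bar H=H/\sigma B$.

For $p=2$, define
$$R_L=\langle(x\otimes x,\,x\otimes x):x\in L'\rangle\subset\bar H\oplus B,\qquad R_A=\langle(a^2,\,a\,da):a\in A\rangle\subset Z\oplus C.$$
Let $Z_0,C_0$ be the intersections of $R_A$ with $Z,C$. Let $Z_1,C_1$ be its projections to $Z,C$. Let $B_1$ be the projection of $R_L$ to $B$.

**Theorem 2.** Let $A$ be unital and let $K$ be any field.

(a) There is an isomorphism, natural in $L$ and $A$,
$$H_2^{ess}(L\otimes A)\cong\frac{(H\otimes A)\oplus(B\otimes\Omega)}{\big\langle(\sigma k\otimes a,\ k\otimes da),\ \ ((x\otimes x)\otimes a^2,\ (x\otimes x)\otimes a\,da)\big\rangle},$$
where $k\in B$, $x\in L'$ and $a\in A$.

(b) The quotient $H_2(L\otimes A)/H_2^{ess}(L\otimes A)$ is isomorphic to
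$$\frac{H_2(L)}{H_2^{ess}(L)}\otimes A\ \oplus\ \Lambda^2L_{ab}\otimes\ker(S^2A\to A)\ \oplus\ \Gamma L_{ab}\otimes\Lambda^2A .$$

(c) For $p\ne2$,
$$H_2^{ess}(L\otimes A)\cong H\otimes dA\ \oplus\ H_2^{ess}(L)\otimes Z\ \oplus\ B\otimes C.$$
For $p=2$,
$$
\begin{aligned}
H_2^{ess}(L\otimes A)\cong{}& H\otimes dA\ \oplus\ \bar H\otimes Z/Z_1\ \oplus\ H_2^{ess}(L)\otimes Z_0\\
&\oplus\ B\otimes C/C_1\ \oplus\ (B/B_1)\otimes C_0\ \oplus\ \frac{\bar H\oplus B}{R_L}\otimes Z_1/Z_0 .
\end{aligned}
$$

*Proof.* (a) Let $\mathfrak g=L\otimes A$ and $E'=\ker(E(\mathfrak g)\to\Lambda^2\mathfrak g_{ab})$. Using a basis of $L$ that extends a basis of $L'$, we see that $E'$ is generated by trilinear symbols $\{t;a,b\}$, with $t\in T'$, subject to the relations

1. $\{t;a,b\}+\{\tau t;b,a\}=0$;
2. $\{x\otimes x;a,a\}=0$ for $x\in L'$;
3. $\sum_{\rm cyc}\{[x,y]\otimes z;ab,c\}=0$.

Let $\tilde E$ be the right side of (a), with $T'/J$ in place of $H$. Send
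$$\{t;a,b\}\mapsto(t\otimes ab,\ t\otimes a\,db)\in\tilde E.\tag{8}$$
Relation 1 goes to $(\sigma t\otimes ab,\ t\otimes d(ab))=0$. Relation 2 goes to a defining relation of $\tilde E$. By (7), relation 3 goes to $(\sigma k\otimes abc,\ k\otimes d(abc))=0$, where $k=[x,y]\otimes z$. So (8) is well defined.

To construct the inverse, put
$$u(t;a)=\{t;a,1\},\qquad D(t;a,b)=\{t;a,b\}-\{t;ab,1\}.$$
Take $c=1$ in relation 3 and apply relation 1 to the term $\{[y,z]\otimes x;b,a\}$. This gives
$$u(j(x,y,z);ab)+D([z,x]\otimes y-x\otimes[y,z];a,b)=0.$$
Taking $b=1$ shows that $u$ kills $J$. It follows that $D$ kills $I$. Relation 1 now reads
$$D(k;a,b)+D(k;b,a)=-u(\sigma k;ab)\qquad(k\in B).\tag{9}$$
For $k=[x,y]\otimes z$, relation 3 and (7) give
$$u(\sigma k;abc)+D(k;ab,c)+D(k;bc,a)+D(k;ca,b)=0 .$$
Combining this with (9) for the pair $(ab,c)$ yields
$$D(k;c,ab)=D(k;bc,a)+D(k;ca,b).$$
This is the defining relation of $\Omega$ as a quotient of $A\otimes A$. So $k\otimes a\,db\mapsto D(k;a,b)$ is well defined on $B\otimes\Omega$.

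The pair $(u,D)$ kills the first family of relations of $\tilde E$, by (9) with one argument equal to 1. It kills the second family by relation 2. The resulting map $\tilde E\to E'$ is inverse to (8).

Under (8), the bracket becomes $\beta\otimes1$ on the first summand and zero on the second. Taking kernels proves (a).

(b) The bracket maps $E'$ onto $[L,L']\otimes A$. So $H_2(\mathfrak g)/H_2^{ess}(\mathfrak g)$ is the kernel of the composite of surjections
$$\Lambda^2(L_{ab}\otimes A)\to\Lambda^2L_{ab}\otimes S^2A\to\Lambda^2L_{ab}\otimes A\to(L'/[L,L'])\otimes A.$$
By (2) and the case $A=K$, the three kernels are the three stated summands.

(c) Choose splittings $A=Z\oplus A_1$ and $\Omega=dA\oplus C$. The first relations in (a) with $a\in A_1$ eliminate $B\otimes dA$. Those with $a\in Z$ kill $\sigma B\otimes Z$. What remains is
$$(H\otimes A_1)\oplus(\bar H\otimes Z)\oplus(B\otimes C),\qquad A_1\cong dA.$$

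If $p\ne2$, each relation of the second family is half of a relation of the first. The case $A=K$ gives $\bar H=H_2^{ess}(L)$.

If $p=2$, then $a^2\in Z$. Also $\sigma(x\otimes x)=0$, so $(x\otimes x)\otimes dA$ has already been killed. The second family therefore spans the same space as the elements
$$(h\otimes z,\ k\otimes c),\qquad (h,k)\in R_L,\quad (z,c)\in R_A.$$
Complete bases of $Z_0$ and $C_0$ to a basis of $R_A$ by pairs $(z_\alpha,c_\alpha)$. The $z_\alpha$ give a basis of $Z_1/Z_0$, and the $c_\alpha$ give a basis of $C_1/C_0$. In these bases the quotient splits as stated. The coefficient of $Z_0$ is $\bar H$ modulo the projection of $R_L$, which is $H_2^{ess}(L)$ by the case $A=K$. ∎

**Example.** Let $p=2$, and let $L$ be given by $[e,h]=e$, $[f,h]=f$, $[e,f]=h$. Then $H=\bar H$ has basis $e\otimes e,\ f\otimes f$, the space $B$ has basis $h\otimes h$, and $R_L=\bar H\oplus B$. Hence
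$$H_2(L\otimes A)\cong(A/\langle a^2\rangle)^{\oplus2}\oplus\Omega/\langle a\,da\rangle,$$
where the brackets denote linear spans. This agrees with [GZ, Proposition 2.1].

## 6. Higher degrees

**Theorem 3.** Let $p=0$, and consider unital algebras $A$.

(a) There is a finite Künneth formula for $H_3(L\otimes A)$.

(b) For $n\ge8$, there is no finite Künneth formula for $H_n(L\otimes A)$. This remains true if $L$ is restricted to finite-dimensional two-step nilpotent algebras and $A$ to algebras of dimension 7.

### Proof of (a)

Let $\mathcal T_4$ be the monoid of all self-maps of $\{1,2,3,4\}$. We use two published theorems.

* In characteristic zero, $K\mathcal T_4$ has only finitely many finite-dimensional indecomposable modules, up to isomorphism (Ringel [R]).
* Over a finite-dimensional algebra with this property, every module is a direct sum of finite-dimensional indecomposables ([A], [RT]).

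Write $[m]=\{1,\dots,m\}$. As in Loday's construction [Lo], a map $f:[m]\to[m']$ induces
$$f_*:A^{\otimes m}\to A^{\otimes m'},\qquad \bigotimes_i a_i\mapsto\bigotimes_j\prod_{f(i)=j}a_i .$$
In particular, $A^{\otimes4}$ is a $K\mathcal T_4$-module.

For $1\le m\le 4$, define $e_m\in\mathcal T_4$ by $e_m(i)=\min(i,m)$. For a module $X$, put $X_m=e_mX$. A map $f:[m]\to[m']$ with $m,m'\le4$ sends $X_m$ to $X_{m'}$ through the element $f\circ e_m\in\mathcal T_4$. For $X=A^{\otimes4}$, this recovers the spaces $A^{\otimes m}$ and the maps $f_*$.

Hence, for $X=A^{\otimes4}$, the Chevalley–Eilenberg complex of $L\otimes A$ in degrees $2\le m\le4$ is
$$C_m(L,X)=(L^{\otimes m}\otimes X_m\otimes\mathrm{sgn})_{S_m},$$
with differential
$$\partial(x_1\otimes\dots\otimes x_m\otimes\xi)=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\otimes x_1\otimes\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\otimes x_m\otimes f_{ij}\xi.$$
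Here $f_{ij}:[m]\to[m-1]$ sends $i,j$ to 1, and sends the other elements in order to $2,\dots,m-1$.

These formulas use only the module structure of $X$. So a decomposition of $A^{\otimes4}$ into indecomposables splits the complex. Each summand $C(L,X)$ depends only on $L$ and the isomorphism class of $X$. Therefore
$$H_3(L\otimes A)\cong\bigoplus_X H_3\big(C(L,X)\big)\otimes m_X(A).$$
Here $X$ runs over the finitely many indecomposables that occur in some $A^{\otimes4}$, and $m_X(A)$ is a vector space whose dimension is the multiplicity of $X$ in $A^{\otimes4}$. ∎

### Proof of (b)

Put $m=n+1\ge9$. We construct families $L_s$ and $A_t$, for $s,t\in K$, such that $\dim H_n(L_s\otimes A_t)$ jumps on the diagonal $s=t$. In formulas with three indices $i,j,k$, we assume $\{i,j,k\}=\{1,2,3\}$.

**The families.** Let $A_t$ have basis $1$, $x_1,x_2,x_3$, $y_1,y_2,y_3$, of weights $0$, $1$, $2$ respectively. Its multiplication is
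$$x_jx_k=y_i,\qquad x_i^2=-t\,y_i,$$
and products of weight at least 3 vanish.

Let $b_s:K^3\times K^3\to K^3$ be the symmetric bilinear map with
$$b_s(u,u)_i=u_i^2+s\,u_ju_k .$$
Define
$$L_s=\bigoplus_{1\le\mu\le m}U_\mu\ \oplus\bigoplus_{1\le\mu<\nu\le m}U_{\mu\nu},$$
where every summand is a copy of $K^3$. For $\mu<\nu$, the bracket $U_\mu\times U_\nu\to U_{\mu\nu}$ is $b_s$. All brackets not determined from these by skew-symmetry vanish. This is a two-step nilpotent Lie algebra, a variant of the usual Grassmann envelope of a Lie superalgebra.

**A space of cycles.** The algebra $L_s$ is $\mathbb Z^m$-graded. Put $X=K^3\otimes A_t$, and extend $b_s$ $A_t$-bilinearly to $X$. The component of multidegree $(1,\dots,1)$ in $\Lambda^m(L_s\otimes A_t)$ is $X^{\otimes m}$.

On this component, the terms of $\partial_m$ are, up to sign, the contractions by $b_s$ in positions $\mu<\nu$. They take values in distinct direct summands. So the cycles in $X^{\otimes m}$ form the common kernel of these contractions. As $b_s$ is symmetric, this kernel is stable under permutations of the tensor factors.

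Let $C'\subset X^{\otimes m}$ be the space of symmetric tensors of weight $m$. Decomposing by multidegree, weight and $S_m$-type gives
$$\Lambda^m(L_s\otimes A_t)=C'\oplus C''.$$
This decomposition is independent of $s,t$, and $\ker\partial_m$ is the sum of its intersections with the two summands. Put $\delta(s,t)=\dim(C'\cap\ker\partial_m)$.

**Claim 1: $\delta(t,t)\ge2$ for all $t$.** Both $z=(x_1,x_2,x_3)$ and $z=(x_2,x_3,x_1)$ satisfy $b_t(z,z)=0$ in $X$. Their $m$-th tensor powers are independent cycles in $C'$.

**Claim 2: $\delta(0,1)\le1$.** Let $\mathcal O$ be the ring of polynomials on $X$, modulo the 21 coordinates of $b_s(z,z)$. The symmetric cycles in $X^{\otimes m}$ are dual to the part of $\mathcal O$ of degree $m$. So $\delta(s,t)$ is the dimension of the part of $\mathcal O$ of degree $m$ and weight $m$.

For $s=0$, the equations say that each of the three components of $z$ has square zero. Write one component as $c_0+\sum c_ix_i+\sum e_iy_i$. For $t=1$ we obtain $\mathcal O=\mathcal O_1^{\otimes3}$, where
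$$\mathcal O_1=K[c_0,c_1,c_2,c_3,e_1,e_2,e_3]\big/(c_0^2,\ c_0c_i,\ 2c_0e_i+q_i),\qquad q_i=2c_jc_k-c_i^2 .$$

The $q_i$ have no nonzero common zero over $\bar K$. Indeed, if one of $c_1,c_2,c_3$ vanishes at a common zero, then all three do. Otherwise, multiplying the equations $2c_jc_k=c_i^2$ gives $8=1$. So the $q_i$ form a regular sequence, and $K[c_1,c_2,c_3]/(q_1,q_2,q_3)$ has Hilbert function $1,3,3,1,0,\dots$.

In $\mathcal O_1$ we have $c_lq_i=-2c_lc_0e_i=0$ for $l=1,2,3$. Hence, in $\mathcal O_1$, the cubic forms in $c_1,c_2,c_3$ span at most a line, and forms of higher degree in these variables vanish.

Consider a nonzero monomial in $\mathcal O_1^{\otimes3}$ whose weight equals its degree. It contains the same number $r$ of variables of type $c_0$ and of type $e_i$. The variables $c_0$ lie in distinct tensor factors, and those factors contain none of $c_1,c_2,c_3$. So its degree is at most
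$$2r+3(3-r)=9-r.$$
A monomial of degree $m\ge9$ must therefore be a product of three cubics in the variables $c_1,c_2,c_3$, one from each tensor factor. Such products span at most a line. This proves Claim 2.

**Conclusion.** Put $h(s,t)=\dim H_n(L_s\otimes A_t)$. Then
$$h(s,t)=\dim\ker\partial_{n}+\dim\ker(\partial_m|_{C''})+\delta(s,t)-\dim\Lambda^m(L_s\otimes A_t) .$$
The last term is constant. The first three are nullities of matrices over $K[s,t]$. Each is everywhere at least its generic value, and all three equal their generic values outside the zero set of some nonzero polynomial $\phi(s,t)$.

By the two claims, there is thus a constant $h_0\ge0$ such that
$$h(s,t)=h_0\ \text{ if }\phi(s,t)\ne0,\qquad h(t,t)>h_0\ \text{ for all }t.$$

Since $K$ is infinite, for every $d$ there are $t_1,\dots,t_d\in K$ with $\prod_{\mu\ne\nu}\phi(t_\mu,t_\nu)\ne0$. The integer matrix $\big(h(t_\mu,t_\nu)\big)$ is $h_0$ times the all-ones matrix plus a diagonal matrix with positive diagonal entries. It is positive definite, so it has rank $d$.

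A finite Künneth formula would bound this rank by its number of summands. Since $d$ is arbitrary, no such formula exists. ∎
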